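\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dH}{\dot H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B^{0,\frac12}}
\newcommand{\f}{\frac}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Enhanced decay through negative regularity]
{Negative regularity and enhanced decay of the vertical velocity\\ in the 3D anisotropic Navier-Stokes equations}
\author{Claude}
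\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhang on the decay of small solutions to the 3D Navier-Stokes equations with horizontal viscosity, including the faster decay of the third component. We show that this component is bounded in a horizontal Sobolev space of lower order than the full velocity. With this bound, the global estimates close by H\"older's inequality in time, and the decay rates follow afterwards. All nonlinear terms are estimated by one product inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decay, as $t\to\infty$, of small solutions to the Navier-Stokes system with viscosity in two directions only:
\begin{equation}\label{ANS}
\left\{\begin{aligned}
&\p_tv+v\cdot\na v-\Delta_\h v+\na\Pi=0\qquad\text{in }\R^+\times\R^3,\\
&\dive v=0,\qquad v|_{t=0}=v_0.
\end{aligned}\right.
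\end{equation}
Here $v=(v^\h,v^3)$ is the velocity, $\Pi$ is the pressure and $\Delta_\h=\p_1^2+\p_2^2$. The model comes from geophysics, where the vertical eddy viscosity is often negligible; see \cite{CDGG}. Horizontal and vertical regularity are measured separately.

\begin{defi}
For $a,b\in\R$ and $\xi=(\xi_\h,\xi_3)$, put
$\|f\|_{\dH^{a,b}}=\bigl\||\xi_\h|^a|\xi_3|^b\wh f\,\bigr\|_{L^2(\R^3)}$.
\end{defi}

Global solutions for small data in $L^2\cap\dH^{0,b}$, $b>\f12$, are due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and their uniqueness to Iftimie \cite{Iftimie}. Paicu \cite{Paicu} reached the critical space $\cB$, normed by $\sum_\ell2^{\ell/2}\|\Delta^{\rm v}_\ell f\|_{L^2}$, where the $\Delta_\ell^{\rm v}$ are the dyadic blocks in $x_3$.

Ji, Wu and Yang \cite{JWY} obtained the decay rates of the horizontal heat flow for small $H^4$ data with negative horizontal regularity. Xu and Zhang \cite{XZ} weakened these assumptions and discovered that $v^3$ decays faster than $v^\h$. Later Fujii \cite{Fujii} found $L^p$ rates and asymptotic profiles for smoother, horizontally integrable data, and Fujii and Li \cite{FL} treated the half-space.

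Our purpose is to give a simpler proof of the decay theorem of \cite{XZ}, which is contained in the following statement. We write $\langle t\rangle=1+t$.

\begin{theorem}\label{main}
Let $s_1>2$ and $\f{1+3s_1}{10(s_1-1)}\le s<1$. Let $v_0\in L^2\cap\dH^{0,s_1}\cap\dH^{-s,0}\cap\dH^{-s,-\f s2-\f14}$ be divergence free, with $\p_3v_0\in\dH^{-\f12,0}$. Set
\begin{gather*}
A_s=\|v_0\|_{L^2}^2+\|v_0\|_{\dH^{-s,0}}^2,\qquad
B_s=\|v_0^3\|_{L^2}^2+\|v_0\|_{\dH^{-s,-\f s2-\f14}}^2+A_s^{\f32},\\
\cE_0=\|\p_3v_0\|_{\dH^{-\f12,0}}^2+\|v_0\|_{\dH^{0,s_1}}^2(A_sB_s)^{\f{s_1-1}{3s_1-2}}.
\end{gather*}
There is $\e_0=\e_0(s,s_1)>0$ such that, if $A_sB_s\le\e_0$ and $\cE_0\le\e_0$, then \eqref{ANS} has a unique global solution with
\begin{equation}\label{class}
v,\ \p_3v\in L^\infty_{\rm loc}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);\dH^{1,0}).
\end{equation}
With an absolute constant $C$, it has the following properties.
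\begin{itemize}
\item[(1)] Propagation of regularity:
\begin{subequations}\label{reg}
\begin{gather}
\|v\|_{L^\infty(\R^+;\dH^{-s,0})}^2+\|\na_\h v\|_{L^2(\R^+;\dH^{-s,0})}^2\le C\|v_0\|_{\dH^{-s,0}}^2,\\
\|v\|_{L^\infty(\R^+;\dH^{0,s_1})}^2+\|\na_\h v\|_{L^2(\R^+;\dH^{0,s_1})}^2\le C\|v_0\|_{\dH^{0,s_1}}^2,\\
\|\p_3v\|_{L^\infty(\R^+;\dH^{-\f12,0})}^2+\|\p_3v\|_{L^2(\R^+;\dH^{\f12,0})}^2\le C\cE_0.
\end{gather}
\end{subequations}
\item[(2)] Decay: for $t>0$,
\begin{subequations}
\begin{gather}
\|v(t)\|_{L^2}^2+t\|\na_\h v(t)\|_{L^2}^2\le CA_s\langle t\rangle^{-s},\label{decv}\\
\|\p_3v(t)\|_{L^2}^2\le e\bigl(\|\p_3v_0\|_{L^2}^2+\cE_0\bigr)\langle t\rangle^{-\f12}.\label{decw}
\end{gather}
\end{subequations}
\item[(3)] Enhanced dissipation: for $t>0$, and with $\alpha=\f32s+\f14$,
\begin{subequations}
\begin{gather}
\|v^3(t)\|_{L^2}^2+t\|\na_\h v^3(t)\|_{L^2}^2\le CB_s\langle t\rangle^{-\f32s}t^{-\f14},\label{dec3}\\
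\|v^3\|_{L^\infty(\R^+;\dH^{-\alpha,0})}^2+\|\na_\h v^3\|_{L^2(\R^+;\dH^{-\alpha,0})}^2\le CB_s.\label{neg3}
\end{gather}
\end{subequations}
\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(1)] The estimate \eqref{neg3} and the lower endpoint for $s$ are not in \cite{XZ}. That paper also assumes that $\|v_0\|_{\cB}$ is small. This is automatic, by \eqref{crit} below and the inequality $\|f\|_{\cB}^2\lesssim\|f\|_{L^2}\|\p_3f\|_{L^2}$. The class \eqref{class} lies in Paicu's uniqueness class, so our solution is the one studied in \cite{XZ}.

\item[(2)] The main difficulty is the term $v^3\p_3^2v$ in the equation for $\p_3v$. In \cite{XZ} it is controlled through the pointwise decay of $\na_\h v$ and $\na_\h v^3$, so these rates and those of $v$ and $v^3$ are proved inside the continuity argument. The proof there also uses Paicu's theorem and five lemmas based on paraproducts. Here \eqref{neg3}, whose proof takes a few lines, bounds this term in $L^1(\R^+;\dH^{-\f12,0})$ by H\"older's inequality. No decay is needed to close the estimates, and the condition on $s$ is just a comparison of two Sobolev indices, namely \eqref{range}. Besides standard compactness, the only result we quote in the proof is the product law in $\dH^a(\R^2)$.

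\item[(3)] From \cite{XZ} we keep the choice of $\|\p_3v\|_{L^2(\R^+;\dH^{\f12,0})}$ as a controlling quantity, and the averaging over $[t/2,t]$ in Step 4. Trading $\p_3v^3$ for $-\dive_\h v^\h$ goes back to \cite{CDGG}. Deriving decay from negative Sobolev norms is the method of Guo and Wang \cite{GW}. The closest idea to \eqref{neg3} that we know is due to Shen, Wu and Zhu \cite{SWZ}. For a 2D model with fractional dissipation, they propagate an additional negative norm of the second component, within a system of time-weighted energies. The use of the product law on horizontal planes, as in Lemma \ref{product}, is standard; see for instance \cite{FWW}.
\end{itemize}
\end{rmk}

\noindent{\bf Notations.} We write $\Lambda=|D_\h|$ and $\|f\|_a=\|f\|_{\dH^{a,0}}$, so that $\|f\|_0=\|f\|_{L^2}$ and $\|\na_\h f\|_a=\|f\|_{a+1}$. The interpolation inequality $\|f\|_{(1-\lambda)a+\lambda b}\le\|f\|_a^{1-\lambda}\|f\|_b^\lambda$, $0\le\lambda\le1$, is used without comment. On a time interval $[0,T]$ we put
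\[
[u]_a^2=\sup_{t\le T}\Bigl(\|u(t)\|_a^2+\int_0^t\|u\|_{a+1}^2\,d\tau\Bigr).
\]
Throughout,
\[
w=\p_3v,\qquad G^2=\|v\|_1\|w\|_1+\|w\|_{\f12}^2,\qquad \kappa=\f1{s_1-1}\in(0,1).
\]
The lower bound on $s$ reads $s\ge\f3{10}+\f25\kappa$. Hence
\begin{equation}\label{range}
1-\alpha\le s-\kappa\le1.
\end{equation}
The Leray projector is $\PP$ and the $L^2$ inner product is $(\cdot\,|\,\cdot)$. Constants in the proofs may depend on the exponents, but on nothing else.

\section{The propagation of vertical regularity}

We work with Friedrichs approximations, so that every computation is legitimate. Let $J_n$ be the Fourier projection onto $\{|\xi|\le n,\ |\xi_\h|\ge1/n\}$, and consider
\begin{equation}\label{approx}
\p_tv-\Delta_\h v=F:=-J_n\PP(v\cdot\na v),\qquad v|_{t=0}=J_nv_0.
\end{equation}
This is an ordinary differential equation in the space of divergence free fields in $J_nL^2$. Its solution is global, because
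\begin{equation}\label{energy}
\|v(t)\|_0^2+2\int_\tau^t\|v\|_1^2\,dt'=\|v(\tau)\|_0^2\qquad(0\le\tau\le t).
\end{equation}
All the norms of this solution that appear below are finite and continuous in time. Neither $J_n$ nor $\PP$ increases an $\dH^{a,b}$ norm. Until the last step of Section \ref{S3}, $v$ denotes the solution of \eqref{approx}.

Note that
\begin{equation}\label{half}
\|v\|_{\f12}\|w\|_{\f12}\le G\qquad\text{whenever}\quad\|v\|_0\|w\|_0\le1.
\end{equation}

\begin{prop}\label{vert}
Let $r\ge1$ and $\cD=|D_3|^r$. Whenever $\|v\|_0\|w\|_0\le1$,
\begin{equation}\label{verteq}
\f d{dt}\|\cD v\|_0^2+\|\cD v\|_1^2\le CG^2\|\cD v\|_0^2.
\end{equation}
\end{prop}

\begin{proof}
Let $R=\cD(v\cdot\na v)-v\cdot\na\cD v$. Since $(v\cdot\na\cD v\,|\,\cD v)=0$,
\begin{equation}\label{vertid}
\f12\f d{dt}\|\cD v\|_0^2+\|\cD v\|_1^2\le\|R\|_{-\f12}\|\cD v\|_{\f12}.
\end{equation}
Write $\xi=\eta+\zeta$, $\rho=|\eta_3|+|\zeta_3|$ and $m=\bigl||\xi_3|^r-|\zeta_3|^r\bigr|$. Then $m\le\rho^r$, and $m|\zeta_3|\le r|\eta_3|\rho^r$ by the mean value theorem. So \eqref{div} gives
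\[
m\,|\zeta\cdot\wh v(\eta)|\le\rho^r|\zeta_\h||\wh v(\eta)|+r\rho^r|\eta_3||\wh v^3(\eta)|
\lesssim\bigl(|\eta_3|^r+|\zeta_3|^r\bigr)\bigl(|\eta_\h|+|\zeta_\h|\bigr)|\wh v(\eta)|.
\]
Define $V$ by $\wh V=|\wh v|$; it has the same $\dH^{a,b}$ norms as $v$. Multiplying the last inequality by $|\wh v(\zeta)|$ and integrating over $\eta+\zeta=\xi$, we get
\[
|\wh R|\lesssim\mathcal F\bigl(\Lambda V\,\cD V+V\,\Lambda\cD V\bigr).
\]
Apply Lemma \ref{product} to these two products, with $(p,q,b)=(0,0,\f12)$ and $(\f12,\f12,0)$ respectively. By \eqref{half},
\[
\|R\|_{-\f12}\lesssim G\|\cD v\|_{\f12}+G^{\f12}\|\cD v\|_1.
\]
The right side of \eqref{vertid} is therefore at most
$CG\|\cD v\|_0\|\cD v\|_1+CG^{\f12}\|\cD v\|_0^{\f12}\|\cD v\|_1^{\f32}$,
and Young's inequality concludes the proof.
\end{proof}

\begin{rmk}
Although we do not need them, the same computation gives the a priori $\dH^{0,r}$ and $\dH^r$ estimates that \cite{XZ} proves for data small in $\cB$ only. By Bernstein's inequality, $\|\Lambda^af\|_{\cB}$ can replace $\|f\|_p^{1/2}\|\p_3f\|_q^{1/2}$ in Lemma \ref{product}. So, for a smooth solution with $\|v\|_{\cB}\le1$, \eqref{verteq} holds with $G=\|\na_\h v\|_{\cB}$. Since $|\xi_\h|^{r-1}|\xi|\lesssim|\eta|^r+|\zeta|^r$, we also have $\|v\cdot\na v\|_{r-1}\lesssim\|V|D|^rV\|_0\lesssim G^{\f12}\||D|^rv\|_{\f12}$, whence
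\[
\f12\f d{dt}\|v\|_r^2+\|v\|_{r+1}^2\lesssim G^{\f12}\|v\|_{\dH^r}^{\f12}\|\na_\h v\|_{\dH^r}^{\f32}.
\]
Add this to \eqref{verteq} and use the inequalities of Young and Gronwall, together with the bound $\|v\|_{L^\infty(\R^+;\cB)}+\|G\|_{L^2(\R^+)}\lesssim\|v_0\|_{\cB}$ for small data from \cite{Paicu}.
\end{rmk}

\section{Large time behavior of small solutions}\label{S3}

We prove four estimates on an arbitrary interval $[0,T]$ and then combine them. Whenever Lemma \ref{product} is applied, $f$ is the factor written first.

\subsection{The estimate of $\na_\h v$ in $L^2$}

\begin{lemma}\label{Lgrad}
Whenever $\|v\|_0\|w\|_0\le1$, one has $\f d{dt}\|v\|_1^2\le CG^2\|v\|_1^2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{product} to $v^\h\cdot\na_\h v$ with $(p,q,b)=(\f12,\f12,\f12)$, and to $v^3w$ with $(1,0,\f12)$. By \eqref{half} and \eqref{div},
\[
\|F\|_0\lesssim G^{\f12}\|v\|_{\f32}+\|v\|_1\|w\|_{\f12}\le G^{\f12}\|v\|_1^{\f12}\|v\|_2^{\f12}+G\|v\|_1.
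\]
Insert this in $\f12\f d{dt}\|v\|_1^2+\|v\|_2^2\le\|F\|_0\|v\|_2$ and use Young's inequality.
\end{proof}

\subsection{The estimate of $v$ in $\dH^{-s,0}$}

\begin{lemma}\label{Lv}
For $0<\sigma<1$, any field $v$ and any divergence free field $u$,
\begin{equation}\label{bil}
\|u\cdot\na v\|_{-\sigma}\lesssim G\|u\|_{1-\sigma}.
\end{equation}
Consequently, the solution of \eqref{approx} satisfies
$[v]_{-s}\le\|v_0\|_{-s}+C\|G\|_{L^2(0,T)}[v]_{-s}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{product} to $(\p_jv)u^j$, $j=1,2$, with $(p,q,b)=(0,0,1-\sigma)$, and to $u^3w$ with $(1-\sigma,-\sigma,\f12)$. This gives
\[
\|u\cdot\na v\|_{-\sigma}\lesssim\|v\|_1^{\f12}\|w\|_1^{\f12}\|u\|_{1-\sigma}+\|u^3\|_{1-\sigma}^{\f12}\|\p_3u^3\|_{-\sigma}^{\f12}\|w\|_{\f12},
\]
and \eqref{bil} follows from \eqref{div}. For the last assertion, use \eqref{heat} and \eqref{bil} with $u=v$, $\sigma=s$.
\end{proof}

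\subsection{The estimate of $v^3$ in $\dH^{-\alpha,0}$}

The force $F$ is divergence free and $|\wh F|\le|\xi||\wh{v\otimes v}|$. By \eqref{div}, its third component therefore carries a purely horizontal derivative:
\begin{equation}\label{F3}
\|F^3\|_a\le\|v\otimes v\|_{a+1}\qquad(a\in\R).
\end{equation}

\begin{lemma}\label{L3}
One has $[v^3]_{-\alpha}\le\|v_0\|_{\dH^{-s,-\f s2-\f14}}+C[v]_{-s}^{\f32}[w]_{-\f12}^{\f12}$.
\end{lemma}

\begin{proof}
Let $\beta=\f s2+\f14\in(0,1)$, so that $\alpha=s+\beta$. By \eqref{div},
\[
|\wh v_0^3|\le\bigl(|\xi_\h|/|\xi|\bigr)^\beta|\wh v_0|\le|\xi_\h|^\beta|\xi_3|^{-\beta}|\wh v_0|,
\qquad\text{so}\qquad\|v_0^3\|_{-\alpha}\le\|v_0\|_{\dH^{-s,-\beta}}.
\]
By \eqref{F3} and Lemma \ref{product} with $(p,q,b)=(1-s,\f12,1-s)$,
\[
\|F^3\|_{-\alpha}\le\|v\otimes v\|_{1-\alpha}\lesssim\|v\|_{1-s}^{\f32}\|w\|_{\f12}^{\f12}.
\]
Now use \eqref{heat} and H\"older's inequality in time.
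\end{proof}

\subsection{The estimate of $\p_3v$ in $\dH^{-\f12,0}$}

\begin{lemma}\label{Lw}
One has
\[
[w]_{-\f12}\le\|\p_3v_0\|_{-\f12}+C\|G\|_{L^2(0,T)}[w]_{-\f12}
+C\bigl([v^3]_{-\alpha}+[v]_0\bigr)^{\f12}[v]_{-s}^{\f12}\,[w]_{-\f12}^{1-\kappa}\,\bigl[|D_3|^{s_1}v\bigr]_0^\kappa.
\]
\end{lemma}

\begin{proof}
We estimate the three terms of $\p_3(v\cdot\na v)=w\cdot\na v+v^\h\cdot\na_\h w+v^3\p_3w$. By \eqref{bil},
\[
\|w\cdot\na v\|_{-\f12}\lesssim G\|w\|_{\f12}.
\]
By Lemma \ref{product} with $(p,q,b)=(1,\f12,-\f14)$,
\[
\|v^\h\cdot\na_\h w\|_{-\f12}\lesssim\|v\|_1^{\f12}\|w\|_{\f12}^{\f12}\|w\|_{\f34}\le G\|w\|_{\f12}.
\]
For the last term take $(p,q,b)=(s-\kappa,-s,\f{1+\kappa}2)$, which is allowed because $\kappa<1$. With \eqref{div}, this yields
\[
\|v^3\p_3w\|_{-\f12}\lesssim\|v^3\|_{s-\kappa}^{\f12}\|v\|_{1-s}^{\f12}\|\p_3w\|_{\f{1+\kappa}2}.
\]
By \eqref{range}, $\|v^3\|_{s-\kappa}\le\|v^3\|_{1-\alpha}+\|v\|_1$. Moreover
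$|\xi_\h|^{\f{1+\kappa}2}|\xi_3|^2=\bigl(|\xi_\h|^{\f12}|\xi_3|\bigr)^{1-\kappa}\bigl(|\xi_\h||\xi_3|^{s_1}\bigr)^\kappa$.
Hence
\[
\|v^3\p_3w\|_{-\f12}\lesssim\bigl(\|v^3\|_{1-\alpha}+\|v\|_1\bigr)^{\f12}\|v\|_{1-s}^{\f12}\|w\|_{\f12}^{1-\kappa}\bigl\||D_3|^{s_1}v\bigr\|_1^\kappa.
\]
The exponents on the right add up to $2$, and each norm is bounded in $L^2(0,T)$ by the corresponding bracket in the statement. The lemma follows from \eqref{heat} and H\"older's inequality in time.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $A=A_s$, $B=B_s$, $P=AB$ and $H=\|v_0\|_{\dH^{0,s_1}}$, and let $\e_0\le1$. Since $A^{\f52}\le P\le1$ and $\f{s_1-1}{3s_1-2}<\f13$,
\begin{equation}\label{data}
A\le P^{\f25},\qquad P^{\f13}H^2\le\cE_0.
\end{equation}
Also $\|\p_3v_0\|_0\le\|v_0\|_0^{1-1/s_1}H^{1/s_1}$, so
\begin{equation}\label{crit}
\bigl(\|v_0\|_0\|\p_3v_0\|_0\bigr)^{2s_1}\le A^{2s_1-1}H^2\le AH^2\le\cE_0.
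\end{equation}

\medskip
\noindent{\bf Step 1. The continuity hypothesis and its consequences.}
The function
\[
N(T)=[v]_0[w]_0+[w]_{-\f12}^2
\]
is continuous. It bounds $\int_0^TG^2dt$, and it bounds $\|v\|_0\|w\|_0$ on $[0,T]$. Suppose that $N(T)\le\delta^2$, where $\delta\in(0,1]$ is small in terms of $s$ and $s_1$. Then Proposition \ref{vert} and Gronwall's inequality give, for $r\in\{1,s_1\}$ and $\tau\le t\le T$,
\begin{equation}\label{b1}
\bigl\||D_3|^rv(t)\bigr\|_0^2+\int_\tau^t\bigl\||D_3|^rv\bigr\|_1^2\,dt'\le\f43\bigl\||D_3|^rv(\tau)\bigr\|_0^2.
\end{equation}
For small $\delta$, the identity \eqref{energy} and Lemmas \ref{Lv} and \ref{L3} give in turn
\begin{equation}\label{b2}
[v]_0\le\|v_0\|_0\le A^{\f12},\qquad[v]_{-s}\le2\|v_0\|_{-s}\le2A^{\f12},\qquad
[v^3]_{-\alpha}\le B^{\f12}+C\delta^{\f12}A^{\f34}\le2B^{\f12}.
\end{equation}

\medskip
\noindent{\bf Step 2. Improvement of the hypothesis.}
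Put $X=[w]_{-\f12}$. By \eqref{data}, \eqref{b1} and \eqref{b2}, the last term in Lemma \ref{Lw} is at most
\[
C\bigl(P^{\f12}+A\bigr)^{\f12}H^\kappa X^{1-\kappa}\lesssim P^{\f15}H^\kappa X^{1-\kappa}
\le P^{\f1{30}}\bigl(P^{\f16}H\bigr)^\kappa X^{1-\kappa}\le\e_0^{\f1{30}}\bigl(\cE_0^{\f12}+X\bigr).
\]
Thus $X\le\cE_0^{\f12}+C\bigl(\delta+\e_0^{\f1{30}}\bigr)\bigl(\cE_0^{\f12}+X\bigr)$. We fix $\delta$, and then $\e_0$, so small that $C(\delta+\e_0^{1/30})\le\f16$ and $8\e_0^{1/(2s_1)}\le\delta^2$. Then
\begin{equation}\label{b3}
[w]_{-\f12}^2\le2\cE_0,
\end{equation}
and by \eqref{b1}, \eqref{b2} and \eqref{crit},
\[
N(T)\le2\|v_0\|_0\|\p_3v_0\|_0+2\cE_0\le4\e_0^{\f1{2s_1}}\le\f{\delta^2}2.
\]
The same bound holds for $N(0)$. By continuity, $N(T)\le\delta^2$ for every $T$. So \eqref{b1}--\eqref{b3} hold on $\R^+$, which proves \eqref{reg} and \eqref{neg3}. From now on all constants are absolute.

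\medskip
\noindent{\bf Step 3. Decay of $v$ and $\p_3v$.}
For $0<\sigma<1$ we have $\|u\|_0\le\|u\|_{-\sigma}^{1-\sigma}\|u\|_{1-\sigma}^\sigma$, and therefore
\[
\int_0^\infty\|u\|_0^{\f2\sigma}\,dt\le[u]_{-\sigma}^{\f2\sigma}.
\]
Take $u=v$ and $\sigma=s$. Since $\|v\|_0$ is nonincreasing, $(1+t)\|v(t)\|_0^{2/s}\le A^{1/s}+(4A)^{1/s}$. Hence
\begin{equation}\label{d1}
\|v(t)\|_0^2\le5A\langle t\rangle^{-s}.
\end{equation}
Take $u=w$ and $\sigma=\f12$. By \eqref{b1}, $\|w(t)\|_0^4\le\f{16}9\|w(\tau)\|_0^4$ for $\tau\le t$. With \eqref{b3}, this gives
\begin{equation}\label{d2}
\|w(t)\|_0^4\le\f{16}9\|\p_3v_0\|_0^4,\qquad t\|w(t)\|_0^4\le\f{64}9\cE_0^2.
\end{equation}
Adding these two inequalities proves \eqref{decw}, because $\f83<e$.

\medskip
\noindent{\bf Step 4. Decay of $\na_\h v$.}
Since $\int_0^\infty G^2dt\le1$, Lemma \ref{Lgrad} shows that $\|v(t)\|_1\lesssim\|v(\tau)\|_1$ for $\tau\le t$. Averaging over $\tau\in[t/2,t]$ and using \eqref{energy}, we get
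\[
t\|v(t)\|_1^2\lesssim\int_{t/2}^t\|v\|_1^2\,d\tau\le\|v(t/2)\|_0^2.
\]
Together with \eqref{d1}, this proves \eqref{decv}.

\medskip
\noindent{\bf Step 5. Decay of $v^3$ and $\na_\h v^3$.}
Use \eqref{F3}, Lemma \ref{product} with $(p,q,b)=(1,0,\f34)$, and then \eqref{decv} and \eqref{d2}:
\[
\|F^3\|_{-\f34}\le\|v\otimes v\|_{\f14}\lesssim\|v\|_0^{\f14}\|v\|_1^{\f54}\|w\|_0^{\f12}
\lesssim A^{\f34}\langle t\rangle^{-\f34s}t^{-\f34}.
\]
Let $t_0=0$ if $t\le1$, and $t_0=t/2$ if $t>1$. In both cases $\langle\tau\rangle\ge\langle t\rangle/2$ on $[t_0,t]$. For $j=0,1$, Duhamel's formula, \eqref{smooth} and $A^{\f34}\le B^{\f12}$ give
\[
\|v^3(t)\|_j\le\bigl\|e^{(t-t_0)\Delta_\h}v^3(t_0)\bigr\|_j
+CB^{\f12}\langle t\rangle^{-\f34s}\int_0^t(t-\tau)^{-\f38-\f j2}\tau^{-\f34}\,d\tau.
\]
The integral equals $Ct^{-\f18-\f j2}$. By \eqref{smooth}, the first term is at most $t^{-\f j2}\|v_0^3\|_0$ if $t\le1$, and at most $(t/2)^{-\f{j+\alpha}2}[v^3]_{-\alpha}$ if $t>1$. Since $\f\alpha2=\f34s+\f18$, in both cases
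\[
t^{\f j2}\|v^3(t)\|_j\lesssim B^{\f12}\langle t\rangle^{-\f34s}t^{-\f18}.
\]
This is \eqref{dec3}.

\medskip
\noindent{\bf Step 6. Existence and uniqueness.}
By Lemma \ref{product}, $\|v\otimes v\|_0\lesssim\|v\|_{\f12}^{\f32}\|w\|_{\f12}^{\f12}$. So the norms in \eqref{class} control $v$ in $L^2_{\rm loc}(H^1)$ and $v\otimes v$ in $L^2_{\rm loc}(L^2)$. Through the equation, they also control $\p_tv$ in $L^2_{\rm loc}(H^{-1})$.

The solutions $v_n$ of \eqref{approx} are bounded in the class \eqref{class}, by \eqref{energy} and \eqref{b1}. By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence converges strongly in $L^2_{\rm loc}([0,\infty)\times\R^3)$, and weakly in $L^2(\R^3)$ at each time. Then $v_n\otimes v_n$ converges weakly in $L^2_{\rm loc}(L^2)$ to the corresponding product, so the limit solves \eqref{ANS}. It inherits all the estimates by weak lower semicontinuity.

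Finally, let $v$ and $\bar v$ be solutions in the class \eqref{class} with the same data, and put $u=v-\bar v$. The regularity just noted justifies the energy identity for $u$. By \eqref{bil} with $\sigma=\f12$,
\[
\f12\f d{dt}\|u\|_0^2+\|u\|_1^2=-(u\cdot\na v\,|\,u)\le CG\|u\|_{\f12}^2\le\|u\|_1^2+CG^2\|u\|_0^2.
\]
Since $G\in L^2_{\rm loc}$, Gronwall's inequality gives $u=0$. This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Three elementary tools}

We quote the classical product law in the plane \cite[Chapter 2]{BCD}: if $a<1$, $b<1$ and $a+b>0$, then
\begin{equation}\label{law}
\|fg\|_{\dH^{a+b-1}(\R^2)}\le C_{a,b}\|f\|_{\dH^a(\R^2)}\|g\|_{\dH^b(\R^2)}.
\end{equation}

\begin{lemma}\label{product}
Let $p,q,b\in\R$ and $a=\f{p+q}2$. If $a<1$, $b<1$ and $a+b>0$, then
\[
\|fg\|_{a+b-1}\lesssim\|f\|_p^{\f12}\|\p_3f\|_q^{\f12}\|g\|_b.
\]
\end{lemma}

\begin{proof}
By approximation we may assume $f=J_nf$. Then, for every $x_3$,
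\[
\|f(\cdot,x_3)\|_{\dH^a(\R^2)}^2=2\,{\rm Re}\int_{-\infty}^{x_3}\bigl(\Lambda^pf\,|\,\Lambda^q\p_3f\bigr)_{L^2(\R^2)}\,dy_3\le2\|f\|_p\|\p_3f\|_q.
\]
Apply \eqref{law} for each $x_3$ and take the $L^2$ norm in $x_3$.
\end{proof}

\begin{lemma}
If $\dive u=0$, then
\begin{equation}\label{div}
|\xi||\wh u^3|\le|\xi_\h||\wh u|,\qquad\text{and in particular}\qquad\|\p_3u^3\|_a\le\|u\|_{a+1}.
\end{equation}
\end{lemma}

\begin{proof}
Add $|\xi_\h|^2|\wh u^3|^2$ to both sides of $|\xi_3|^2|\wh u^3|^2=|\xi_\h\cdot\wh u^\h|^2\le|\xi_\h|^2|\wh u^\h|^2$.
\end{proof}

\begin{lemma}
Let $a\in\R$. If $\p_tu-\Delta_\h u=f$ on $[0,T]$, then
\begin{equation}\label{heat}
[u]_a\le\|u(0)\|_a+\int_0^T\|f\|_a\,dt.
\end{equation}
Moreover, for $0\le c\le3$ and $t>0$,
\begin{equation}\label{smooth}
\|e^{t\Delta_\h}g\|_{a+c}\le t^{-\f c2}\|g\|_a.
\end{equation}
\end{lemma}

\begin{proof}
For $f=0$, \eqref{heat} follows from the energy identity. The general case then follows from Duhamel's formula and Minkowski's inequality. For \eqref{smooth}, use $y^ce^{-y^2}\le1$ with $y=t^{\f12}|\xi_\h|$.
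\end{proof}

\end{document}
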